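# Short proofs of the initial algebra correspondence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kori, Watanabe and Rot lift an adjunction to subcategories of algebras. They deduce an equivalence that identifies two initial algebra semantics under a reachability condition. We prove their lifting theorem, at full strength, by applying one natural bijection to the two sides of the homomorphism equation. We then show that the equivalence, their main result, needs no lifting theorem: an $L\Phi R$-algebra on $Y$ is just a $\Phi$-algebra on $RY$. This also gives an exact criterion for the correspondence and removes the nested transfinite induction from their treatment of initial chains.

## 1. The statements

Fix an adjunction $L\dashv R$, where $L:\mathbb C\to\mathbb D$, with unit $\eta$ and counit $\epsilon$. A bar denotes transposition in either direction. Transposition is natural:

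$$\overline{k\circ v\circ Lh}=Rk\circ\bar v\circ h. \tag{1}$$

Let $\Phi$ and $\Psi$ be endofunctors of $\mathbb C$ and $\mathbb D$. A *$\Phi$-structure* on $X$ is an arrow $a:\Phi X\to X$. A *homomorphism* $(X,a)\to(X',a')$ is an arrow $f$ with $f\circ a=a'\circ\Phi f$. Homomorphisms compose, and the inverse of an invertible homomorphism is a homomorphism.

For a subcategory $\mathbb C'\subseteq\mathbb C$, the category $\mathrm{Alg}(\Phi)|_{\mathbb C'}$ consists of the algebras whose carriers lie in $\mathbb C'$ and the homomorphisms that lie in $\mathbb C'$. The subcategory need not be full, and $\Phi$ need not preserve it.

The adjunction *restricts* to $\mathbb C',\mathbb D'$ if $L$ and $R$ restrict to functors between them, and the components of $\eta$ and $\epsilon$ at their objects lie in them.

Let $\mathbb C_{\rm fix}$ and $\mathbb D_{\rm fix}$ be the full subcategories on which $\eta$ and $\epsilon$, respectively, are invertible. The adjunction always restricts to these, because the triangle identities give

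$$\epsilon_{LX}=(L\eta_X)^{-1}\quad(X\in\mathbb C_{\rm fix}),\qquad \eta_{RY}=(R\epsilon_Y)^{-1}\quad(Y\in\mathbb D_{\rm fix}). \tag{2}$$

**Theorem A** ([KWR, Theorem III.10]). *Suppose the adjunction restricts to $\mathbb C',\mathbb D'$. Let $\alpha_X:\Psi LX\to L\Phi X$ be an isomorphism natural in $X\in\mathbb C'$, and put $\beta_Y=R\Psi\epsilon_Y\circ\overline{\alpha_{RY}^{-1}}$. Then*

$$(X,a)\mapsto(LX,\ La\circ\alpha_X),\qquad (Y,b)\mapsto(RY,\ Rb\circ\beta_Y),$$

*acting as $L$ and $R$ on arrows, form an adjunction $\mathrm{Alg}(\Phi)|_{\mathbb C'}\rightleftarrows\mathrm{Alg}(\Psi)|_{\mathbb D'}$ with unit $\eta$ and counit $\epsilon$. If $\mathbb C'=\mathbb C_{\rm fix}$ and $\mathbb D'=\mathbb D_{\rm fix}$, it is an adjoint equivalence.*

Write $G=L\Phi R$. The following case is the one that [KWR] call their main result.

**Theorem B** ([KWR, Corollary III.11]). *For every adjunction and every $\Phi$, the assignments*

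$$Q(X,a)=(LX,\ La\circ L\Phi\eta_X^{-1}),\qquad P(Y,b)=(RY,\ Rb\circ\eta_{\Phi RY})$$

*form an adjoint equivalence $\mathrm{Alg}(\Phi)|_{\mathbb C_{\rm fix}}\simeq\mathrm{Alg}(G)|_{\mathbb D_{\rm fix}}$ with unit $\eta$ and counit $\epsilon$.*

## 2. Previous work and what is new

For $\mathbb C'=\mathbb C$ and $\mathbb D'=\mathbb D$, the adjunction in Theorem A is due to Hermida and Jacobs [HJ, Theorem 2.14]. It is a relative of Kelly's doctrinal adjunction [K], and was recently extended to automata in [KKMR, Appendix H]. Hinze [H] proves the resulting preservation of initial algebras using adjoint folds.

The shortest earlier proof of Theorem A that I know is in [KWR, Appendix A]. The table compares that paper's arguments with the ones given here.

| Result | Proof in [KWR] | Proof here |
|---|---|---|
| Theorem A | Form the mate $\beta$. Lift $L$ and $R$ separately, using naturality of $\alpha$ and $\beta$. Transpose the homomorphism equation and rewrite it. | Apply one natural bijection to each side of the equation. Functoriality follows, and naturality of $\beta$ is never needed. |
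| Theorem B | Prove Theorem A, specialise it, and reduce $\beta$ to $\eta\Phi R$. | Transpose once and transport along an isomorphism. Theorem A is not used. |
| Chain criterion (Proposition V.9) | Make initial chains functorial by a nested transfinite induction, compare two chains, and apply Adámek's theorem. | Two of the three cases need no chain. The third needs one chain and Adámek's theorem. |

For the adjunction in Theorem A the gain is modest. The earlier proof is already short, and both proofs rest on the naturality of $\alpha$. For Theorem B and the chain criterion the route is different.

The new route also removes hypotheses. The reachability theorem [KWR, Proposition IV.4] holds without assuming that $R$ is fully faithful or that $G$ has an initial algebra. It is a case of the necessary and sufficient condition in Theorem C.

The ingredients are elementary. Viewing an algebra as a natural operation on hom-sets is the Mendler-style view used in [H]. The functor $P$ is an instance of the step-induced lifting of [RJL], and Lemma 1 may well be folklore. The transfer of initiality in Theorem C can also be derived from the preservation of recursive coalgebras in [CUV]. None of these results is assumed below.

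## 3. Proof of Theorem A

For $X\in\mathbb C'$ and $Y\in\mathbb D'$, let $\theta$ be the composite bijection

$$\mathbb C(\Phi X,RY)\ \cong\ \mathbb D(L\Phi X,Y)\ \cong\ \mathbb D(\Psi LX,Y),\qquad \theta(u)=\bar u\circ\alpha_X .$$

Both factors are natural, so for arrows $h$ of $\mathbb C'$ and $k$ of $\mathbb D'$,

$$\theta(Rk\circ u\circ\Phi h)=k\circ\theta(u)\circ\Psi Lh. \tag{3}$$

Given structures $a$ on $X$ and $b$ on $Y$, define structures $a^\flat$ on $LX$ and $b^\sharp$ on $RY$ by

$$\theta(\eta_X\circ a)=a^\flat,\qquad \theta(b^\sharp)=b\circ\Psi\epsilon_Y. \tag{4}$$

These are the structures in the statement: by (1), $a^\flat=La\circ\alpha_X$ and $b^\sharp=\overline{b\circ\Psi\epsilon_Y\circ\alpha_{RY}^{-1}}=Rb\circ\beta_Y$.

Let $f:X\to RY$ in $\mathbb C'$ and $g:LX\to Y$ in $\mathbb D'$ be transposes, so that $f=Rg\circ\eta_X$ and $g=\epsilon_Y\circ Lf$. Then (3) and (4) give

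$$\theta(f\circ a)=g\circ a^\flat,\qquad \theta(b^\sharp\circ\Phi f)=b\circ\Psi g .$$

Since $\theta$ is bijective, **$f$ is a homomorphism if and only if $g$ is.**

Taking $g$ or $f$ to be an identity shows that $\eta_X$ and $\epsilon_Y$ are homomorphisms. If $h$ and $k$ are homomorphisms, so are $Lh$ and $Rk$, being the transposes of $\eta\circ h$ and $k\circ\epsilon$. Thus $L,R,\eta,\epsilon$ all lift. Naturality and the triangle identities are equations between underlying arrows, so they still hold.

Over $\mathbb C_{\rm fix}$ and $\mathbb D_{\rm fix}$, the unit and counit are invertible homomorphisms, so the adjunction is an adjoint equivalence. ∎

The reason this works is the Yoneda lemma. The expression $f\circ a$ is natural in $Y$, and $b\circ\Psi g$ is natural in $X$. Each is therefore determined by a single value, at the unit or at the counit, and (4) defines the lifted structures to match those values.

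## 4. A direct proof of Theorem B

This section is independent of Section 3.

**Lemma 1.** *For any $Y\in\mathbb D$, transposition is a bijection from $G$-structures on $Y$ to $\Phi$-structures on $RY$. An arrow $g$ is a homomorphism $(Y,b)\to(Y',b')$ if and only if $Rg$ is a homomorphism $(RY,\bar b)\to(RY',\overline{b'})$.*

*Proof.* The bijection is $\mathbb D(L\Phi RY,Y)\cong\mathbb C(\Phi RY,RY)$. By (1), the arrows $g\circ b$ and $b'\circ L\Phi Rg$ transpose to $Rg\circ\bar b$ and $\overline{b'}\circ\Phi Rg$. ∎

In other words, $\mathrm{Alg}(G)$ is the pullback of $\mathrm{Alg}(\Phi)\to\mathbb C$ along $R$. The projection is $P(Y,b)=(RY,\bar b)$, which is defined on all of $\mathrm{Alg}(G)$.

*Proof of Theorem B.* Let $X\in\mathbb C_{\rm fix}$. Transport a structure $a$ along the isomorphism $\eta_X$, obtaining $\eta_X\circ a\circ\Phi\eta_X^{-1}$ on $RLX$. Its transpose is the structure of $Q(X,a)$. So $\eta_X:(X,a)\to PQ(X,a)$ is an isomorphism of algebras by construction.

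For a homomorphism $h$ over $\mathbb C_{\rm fix}$ and an algebra on $Y\in\mathbb D_{\rm fix}$, the arrows

$$RLh=\eta\circ h\circ\eta^{-1},\qquad R\epsilon_Y=\eta_{RY}^{-1}$$

are therefore homomorphisms. By Lemma 1, so are $Lh$ and $\epsilon_Y$. Hence $L$, $R$ and the invertible transformations $\eta$, $\epsilon$ all lift, and their equations are inherited. ∎

## 5. The initial algebra correspondence

Let $\rho:G\Rightarrow\Psi$ be any natural transformation, and put $\rho^*(Y,b)=(Y,b\circ\rho_Y)$. Following [KWR, Definition V.1], say that *the correspondence holds* if $\Phi$ and $\Psi$ have initial algebras $\iota_\Phi,\iota_\Psi$ such that

- $\iota_\Phi$ is an initial object of $\mathrm{Alg}(\Phi)|_{\mathbb C_{\rm fix}}$, and
- $\rho^*\iota_\Psi$ is an initial object of $\mathrm{Alg}(G)|_{\mathbb D_{\rm fix}}$.

The equivalence of Theorem B then matches these two objects. In particular, their carriers satisfy $L(\mu\Phi)\cong\mu\Psi$ and $\mu\Phi\cong R(\mu\Psi)$.

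### 5.1 An exact criterion

**Theorem C.** *Let $(A,a)$ be an initial $\Phi$-algebra. The correspondence holds if and only if the two arrows $\eta_A$ and $\rho_{LA}$ are invertible.*

*Proof.* Both conditions include the invertibility of $\eta_A$. Assume it, and write $Q(A,a)=(LA,c)$.

By (2), $\epsilon_{LA}$ is invertible. Since $\overline{Rg}=g\circ\epsilon_{LA}$, the map $R:\mathbb D(LA,Y)\to\mathbb C(RLA,RY)$ is bijective for every $Y$. By Lemma 1, $P$ is then bijective on each set of homomorphisms out of $(LA,c)$. But $P(LA,c)\cong(A,a)$ is initial. Hence $(LA,c)$ is initial in all of $\mathrm{Alg}(G)$, and so also in the full subcategory over $\mathbb D_{\rm fix}$.

Suppose $\rho_{LA}$ is invertible, and put $d=c\circ\rho_{LA}^{-1}$. For a $\Psi$-algebra $(Y,b)$ and $g:LA\to Y$, precomposing with $\rho_{LA}$ and using naturality gives

$$g\circ d=b\circ\Psi g\iff g\circ c=(b\circ\rho_Y)\circ Gg .$$

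Exactly one $g$ satisfies the right-hand equation. So $(LA,d)$ is an initial $\Psi$-algebra with $\rho^*(LA,d)=(LA,c)$, and the correspondence holds.

Conversely, suppose it holds, with $\iota_\Psi=(B,b)$. Then $(B,b\circ\rho_B)\cong(LA,c)$, so $(B,b\circ\rho_B)$ is an initial $G$-algebra. By Lambek's lemma [L], the structure of an initial algebra is invertible. Thus $b$ and $b\circ\rho_B$ are invertible, and hence so is $\rho_B$. Since $B\cong LA$, so is $\rho_{LA}$. ∎

Take $\Psi=G$ and $\rho=\mathrm{id}$. Then, for an arbitrary adjunction, the correspondence holds exactly when $\mu\Phi\in\mathbb C_{\rm fix}$. This is the global reachability condition of [KWR]. We obtain their Proposition IV.4 without full faithfulness of $R$, and with the existence of $\mu G$ as a conclusion.

### 5.2 The chain criterion

Suppose a category has colimits of chains, including the empty chain. The *initial chain* of an endofunctor $F$ starts at an initial object $W_0$, has $W_{i+1}=FW_i$ and $w_{i+1,j+1}=Fw_{i,j}$, and takes colimits at limit ordinals. It *converges* if some $w_{\lambda,\lambda+1}$ is invertible. Adámek's theorem [A] says that $(W_\lambda,w_{\lambda,\lambda+1}^{-1})$ is then an initial $F$-algebra.

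**Corollary D.** *Let $L$ be fully faithful, equivalently let $\eta$ be invertible, and let $(A,a)$ be an initial $\Phi$-algebra. The correspondence holds in each of the following cases.*

1. *The transformation $\rho L\circ L\Phi\eta:L\Phi\Rightarrow\Psi L$ is invertible.*
2. *The transpose $\bar\rho:\Phi R\Rightarrow R\Psi$ is invertible, some $\Psi$-algebra has its carrier in $\mathbb D_{\rm fix}$, and $\mathbb D_{\rm fix}$ is downward closed: it contains the source of every arrow whose target it contains.*
3. *The transpose $\bar\rho$ is invertible, $\mathbb D$ has colimits of chains, and the initial chain of $\Psi$ converges and lies in $\mathbb D_{\rm fix}$.*

These cases cover both alternatives of [KWR, Proposition V.9] and its downward-closed variant. That proposition assumes colimits of chains and convergence throughout.

*Proof.* In case 1, $\rho_{LA}$ is invertible, so Theorem C applies.

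In cases 2 and 3, the identity $\rho_Y=\epsilon_{\Psi Y}\circ L\bar\rho_Y$ shows that

$$\rho_Y\text{ is invertible whenever }\Psi Y\in\mathbb D_{\rm fix}. \tag{5}$$

*Case 2.* Let $(Y,b)$ be a $\Psi$-algebra with $Y\in\mathbb D_{\rm fix}$. The homomorphism $(A,a)\to P\rho^*(Y,b)$ transposes to an arrow $g:LA\to Y$. The arrow $b\circ\Psi g:\Psi LA\to Y$ puts $\Psi LA$ in $\mathbb D_{\rm fix}$. Apply (5) and Theorem C.

*Case 3.* Let $W$ be the initial chain of $\Psi$, converging at $\lambda$. By (5), $\rho$ is invertible at every $W_i$. We replace $G$ by an isomorphic functor that has this very chain.

Put $j_Y=\rho_Y$ if $\rho_Y$ is invertible, and $j_Y=\mathrm{id}_{GY}$ otherwise. Let $G'Y$ be the target of $j_Y$, and for $g:Y\to Y'$ put

$$G'g=j_{Y'}\circ Gg\circ j_Y^{-1}.$$

Then $G'$ is a functor and $j:G\Rightarrow G'$ is a natural isomorphism. By naturality of $\rho$, the functors $G'$ and $\Psi$ agree on the objects $W_i$ and on all arrows between them. So $W$ is also an initial chain of $G'$.

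By Adámek's theorem, $\iota=(W_\lambda,w_{\lambda,\lambda+1}^{-1})$ is initial for both $\Psi$ and $G'$. Hence $\rho^*\iota=j^*\iota$ is an initial $G$-algebra. Its carrier lies in $\mathbb D_{\rm fix}$, and $\mathbb C_{\rm fix}=\mathbb C$, so the correspondence holds. ∎

The motivating application of the chain criterion, unambiguous automata [KWR, Example V.10], falls under case 2. There $\Phi R=R\Psi$, the subcategory $\mathbb D_{\rm fix}$ consists of the run-counting functions bounded by $1$, and unambiguity says that $\mu\Psi$ is such a function. The example therefore needs neither chains nor continuity.
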